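\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\title[The Stokes Lemma at an arbitrary turning point]{The Stokes Lemma at an arbitrary turning point and a maximum principle for the adiabatic complex WKB method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The Stokes Lemma of Fedotov and Klopp carries the WKB asymptotics of a solution of an adiabatically perturbed periodic Schr\"odinger equation around a simple branch point, from two sectors to the third one. We prove it at turning points of any order, starting from one thin angle, and we show that at every branch point the resulting angle is the largest possible. We remove the assumption that the Stokes line is vertical. We also prove a maximum principle which continues the asymptotics around any number of turning points at once.
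\vskip.3cm
\noindent\textsc{R\'esum\'e.}
Nous \'etendons le lemme de Stokes de Fedotov et Klopp aux points tournants d'ordre quelconque, sous une forme optimale, et nous supprimons l'hypoth\`ese de verticalit\'e. Un principe du maximum permet en outre de prolonger les asymptotiques autour d'un nombre quelconque de points tournants.
\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}
\noindent We consider the family of equations
\begin{equation}\label{family}
-\frac{d^2f}{dx^2}+\bigl(V(x)+W(\eps x+\zeta)\bigr)f=Ef .
\end{equation}
Here $V\in L^2_{loc}(\R)$ is real and $1$-periodic, $W$ is non-constant and real analytic in a complex neighborhood of $\R$, the parameter $\zeta$ is complex, and $\eps\to+0$. The adiabatic complex WKB method of A.~Fedotov and F.~Klopp \cite{FK01,FK02,FK04} deals with the solutions that satisfy
\begin{equation}\label{cons}
f(x+1,\zeta)=f(x,\zeta+\eps).
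\end{equation}
On certain domains of the $\zeta$-plane, called canonical, it provides solutions with the {\it standard behavior}
\begin{equation}\label{standard}
f=e^{\frac i\eps\int^\zeta\kappa\,d\zeta}\,(\Psi+o(1)),
\end{equation}
where $\kappa$ is the complex momentum and $\Psi$ is a Bloch solution of the periodic equation.

\subsection{The continuation tools}
Canonical domains are too small for most applications, so one has to find out how far \eqref{standard} persists. In \cite{FK04} this is done by the repeated use of three tools: the Rectangle Lemma, the Adjacent Canonical Domain Principle and the Stokes Lemma. The last one \cite[Lemma~5.6]{FK04} is the main new tool of that paper, and the only one which goes around a branch point. It assumes that
\begin{itemize}
\item the branch point is simple, i.e. $W'\ne0$ there;
\item the asymptotics is known in two of the three sectors, one of which is the sector where the leading term is small;
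\item the Stokes line opposite to this sector is vertical.
\end{itemize}
It then gives the asymptotics in the third sector. The first assumption already fails for $W=\alpha\cos\zeta$ when $E\pm\alpha$ is an edge of the spectrum of the periodic operator.

\subsection{The Stokes Lemma at an arbitrary turning point}
Theorem~\ref{th:stokes} applies to every turning point, whatever its order and the directions of its Stokes lines. Assume \eqref{standard} in an angle, however thin, which meets a sector where the leading term is small and contains a horizontal direction. Then \eqref{standard} holds near the turning point in this whole sector and in its two neighbors. Neither condition on the angle can be dropped. For each sector there is a solution with this behavior. At a branch point of any order, no solution keeps it in a larger angle.

Theorem~\ref{th:line} gives the conclusion of \cite[Lemma~5.6]{FK04} along a Stokes line of any shape and length. The only exceptions are the finitely many points where the line turns from rising to falling or conversely.

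\subsection{A single continuation principle}
Fedotov and Klopp show on examples how to combine their tools, and they do not formulate a general statement \cite[section~0.6]{FK04}. Theorem~\ref{th:max} is a general continuation principle. It concerns a bounded domain $D$ which may have cuts, and may have any number of turning points on its boundary. To get \eqref{standard} in all of $D$, it suffices to know it near one point and to have a rough upper bound for $f$ on a set $L\subset\overline D$. This set must contain the degenerate boundary points, if there are any, and meet every component of every sublevel set of the functions $-\im\int^\zeta(\kappa-\pi n)\,d\zeta$, $n\in\Z$. No canonical line has to be drawn.

We prove that the last condition is necessary when the sublevel sets are connected and $L$ lies in a canonical domain (Proposition~\ref{pro:nec}). We do not claim that it is necessary in general, nor that it always yields the maximal domain of validity of \eqref{standard}.

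\subsection{The method and related work}
For second order differential equations the three-sector statement is classical \cite{Fe93,Si75}. Our problem differs in that the solutions of \eqref{family}--\eqref{cons} form a module over the $\eps$-periodic functions, so that infinitely many exponentials compete at each point. The adiabatic theory is surveyed in \cite{Fe11}. For the closely related difference equations, canonical domains are treated in \cite{FS19}, and uniform asymptotics near a simple turning point are obtained in \cite{FK19}. Two coalescing turning points appear in \cite{KO26} and in the papers of Fedotov cited there. Reliefs similar to our sublevel sets are used in \cite{FrS01,FrS03} for the existence and the exponential closeness of solutions. We know of no earlier continuation result of this kind for turning points of arbitrary order.

We take from \cite{FK04} the existence of solutions on a canonical domain, which we need only for small lenses, and the idea of estimating the Fourier coefficients of Wronskians. Our main object is the upper limit of $\eps\ln\|f\|$, an analog of the Phragm\'en--Lindel\"of indicator. Piecewise harmonic limits of this type are familiar from the study of zeros of solutions of differential equations \cite{BR02,BB09,EGS08}.

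\subsection{The structure of the paper}
Sections~\ref{s:mom} and~\ref{s:stand} contain the definitions and the basic facts on the indicator. The main results are stated and discussed in section~\ref{s:main}. The longer proofs come last: section~\ref{s:ind} deals with the indicator, section~\ref{s:stokes} with the Stokes Lemma, and section~\ref{s:max} with the maximum principle.

\section{The complex momentum}\label{s:mom}
\noindent We fix $E_0\in\C$. Unless another energy is named, geometric notions refer to $E=E_0$. All the sets we consider have their closures in the domain of analyticity of $W$. We put $y=\im\zeta$ and, for any real function $v$ of $\zeta$,
\[
v_n=v+\pi ny,\qquad n\in\Z .
\]
Rectangles are open and have their sides parallel to the axes.

\subsection{Turning points and actions}
Let $k$ be the Bloch quasi-momentum of $-d^2/dx^2+V$. The {\it complex momentum} is $\kappa=k(E-W(\zeta))$; see \cite[sections~1--2]{FK04}. A {\it turning point} is a point where $\kappa\in\pi\Z$, i.e. where $E_0-W$ is an end of a spectral band. Turning points are isolated. All other points are {\it regular}, and a {\it regular domain} is a simply connected domain made of regular points. On a regular domain, the branches of the complex momentum are $\pm\kappa+2\pi j$, $j\in\Z$.

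An {\it action} is a harmonic function $\phi=c-\im\int^\zeta\kappa\,d\zeta$, where $c\in\R$ and $\kappa$ is a branch, called the momentum of $\phi$. One has
\begin{equation}\label{grad}
\frac{\partial\phi_n}{\partial\,\re\zeta}=-\im\kappa,\qquad \frac{\partial\phi_n}{\partial y}=\pi n-\re\kappa ,
\end{equation}
so $\phi_n$ has no critical points in a regular domain. Two actions $\alpha,\beta$ are either {\it parallel}, i.e. $\alpha-\beta=2\pi jy+{\rm const}$ with $j\in\Z$, or {\it opposite of index $n$}, i.e. $\alpha_n+\beta_n={\rm const}$.

We call an action $\alpha$ {\it essential} for a function $v$ at a regular point $q$ if $v=\alpha$ on an open set whose closure contains $q$. If $v$ is a maximum of finitely many actions near $q$, then near $q$ it is the maximum of those essential at $q$, and no other action is essential at nearby points.

\subsection{A neighborhood of a turning point}\label{ss:tp}
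Let $z$ be a turning point, and let $l$ be the order of the zero of $W-W(z)$ at $z$. We call $z$ a {\it branch point} if $E_0-W(z)$ is a boundary point of the spectrum; it is {\it simple} if $l=1$. The other turning points come from closed gaps.

Let $\pi m$ be a value of $\kappa(z)$. The two branches taking this value are $\pi m\pm\sqrt Q$, where $Q$ is analytic near $z$ and has a zero of order $N-2$. Here $N=l+2$ at a branch point, and $N=2l+2$ otherwise. We call these two branches, and their actions, {\it natural} (with respect to $m$). Put
\[
\xi=\Bigl(\int_z^\zeta\sqrt Q\,d\zeta\Bigr)^{2/N},\qquad s=\bigl|\im\xi^{N/2}\bigr| .
\]
Then $\xi$ is a conformal coordinate near $z$. {\it Discs} centered at $z$, {\it rays} and {\it angles} $\{\theta_1<\arg\xi<\theta_2,\ 0<|\xi|<r_0\}$ are understood in this coordinate. The $N$ rays on which $s=0$ are the {\it Stokes lines}. They divide a small disc into $N$ {\it sectors}.

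In a sector, a natural action satisfies $\phi_m-\phi_m(z)=\pm s$. We call it {\it dominant} there if the sign is $+$, and {\it recessive} otherwise. Continuation across a Stokes line changes the sign.

We say that a ray {\it rises} (or {\it falls}) if its tangent at $z$ points into the open upper (or lower) half-plane. An angle is {\it two-sided} if it contains a rising ray and a falling one. In any other angle, all the rays rise or all of them fall.

\section{Standard behavior of solutions}\label{s:stand}
\subsection{Solutions and waves}
A {\it solution} on an open set $G$ is a solution of \eqref{family}--\eqref{cons} which, near each compact subset of $G$, is defined and analytic in $(\zeta,E)$ for small $\eps$ and for $E$ in an $\eps$-independent neighborhood of $E_0$. Let $F=(f,\partial_xf)|_{x=0}$, and let $\|f\|$ be the norm of this vector. Condition \eqref{cons} reads
\begin{equation}\label{diff}
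F(\zeta+\eps)=\mathbf M(\zeta,E,\eps)\,F(\zeta),
\end{equation}
where $\mathbf M$, the transfer matrix of \eqref{family} over $[0,1]$, is analytic, unimodular and locally bounded uniformly in $\eps$. So solutions extend along horizontal segments, and the Wronskian $w(f,g)$ of two solutions is $\eps$-periodic in $\zeta$.

To each branch $\kappa$ corresponds a canonical Bloch solution $\Psi$ \cite[section~3.1]{FK04}. We use only the following properties. It is analytic in $(\zeta,E)$ and continues along regular paths. It depends on $\kappa$ only modulo $2\pi$, and it is fixed up to a non-vanishing analytic factor depending on $E$ alone. The solutions corresponding to $\kappa$ and $-\kappa$ have a non-zero Wronskian independent of $\zeta$.

A {\it wave} is a function
\[
Y=\exp\Bigl(\frac i\eps\Bigl(c(E)+\int_{\zeta_0}^\zeta\kappa\,d\zeta\Bigr)\Bigr)\Psi
\]
with $c$ analytic near $E_0$. As $\eps\to0$ and $E\to E_0$, the quantity $\eps\ln\|Y\|$ tends to an action $\phi$, the {\it action of} $Y$. A wave is called recessive or dominant along with its action.
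\begin{Def}
A solution $f$ has the {\it standard behavior} $f\sim Y$ in an open set if, for each compact subset, $\|f-Y\|=o(\|Y\|)$ as $\eps\to0$, uniformly for $\zeta$ in this subset and $E$ in some neighborhood of $E_0$.
\end{Def}
\noindent By continuous dependence on the Cauchy data and on the potential, this is the same as \eqref{standard} for bounded $x$, with one derivative in $x$, as in \cite[Definition~3.1]{FK04}.

\subsection{Canonical domains}
A curve is {\it vertical} if it is nowhere tangent to a horizontal line. It is {\it canonical} if, in addition, $0<\im(\kappa\,d\zeta/dy)<\pi$ along it. A regular domain is {\it canonical} if, for some branch $\kappa$, it is a union of canonical curves with two fixed ends on its boundary. We quote
\begin{Th}[{\cite[Theorem~3.1]{FK04}}, see also \cite{FK01,FK02}]\label{th:can}
Let $K$ be a bounded canonical domain and $Y$ a wave on $K$. There is a solution such that $f\sim Y$ in $K$.
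\end{Th}
\noindent In \cite{FK04} this is stated for two waves with momenta $\pm\kappa$. Any other wave differs from one of these by a factor $C(E,\eps)e^{2\pi ij\zeta/\eps}$, and multiplication by such a factor preserves solutions.

By a {\it lens} we mean the union of the open circular arcs which join two given points and make an angle less than some small $\theta$ with the segment between them, the {\it axis}.

\subsection{The indicator}
\begin{Def}
The {\it indicator} of a solution $f$ is
\[
u[f](\zeta)=\limsup_{\eps\to0,\ E\to E_0,\ \zeta'\to\zeta}\eps\ln\|f(\cdot,\zeta')\| .
\]
For scalar functions it is defined in the same way. We call $f$ {\it tempered} on a set if $u[f]<+\infty$ there.
\end{Def}
\noindent If $f\sim Y$, then $u[f]=\phi$. If $u[g]<\phi$ at a point, then $\|g\|\le e^{-\eta/\eps}\|Y\|$ for some $\eta>0$, for small $\eps$ and for $(\zeta,E)$ in a fixed neighborhood. We then say that $g$ is {\it negligible} at this point. In section~\ref{s:ind} we prove the next two statements.
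\begin{Th}\label{th:ind}
Let $f$ be a solution on a domain $G$. If it is tempered at one point of a horizontal segment in $G$, it is tempered on the whole segment. If it is tempered in $G$, then either $u=u[f]$ is identically $-\infty$, or:
\begin{enumerate}
\item $u$ is finite and continuous in $G$;
\item near each regular point, $u$ is the maximum of finitely many actions;
\item $|u(\zeta)-u(\zeta')|\le\int_{[\zeta,\zeta']}|\im\kappa|\,|d\zeta|$ for each horizontal segment $[\zeta,\zeta']\subset G$.
\end{enumerate}
\end{Th}
\begin{Pro}\label{pro:rig}
Let $Y$ be a wave with action $\phi$ on a regular domain $D$, and let $f$ be a solution on $D$. If $f\sim Y$ near one point of $D$ and $u[f]\le\phi$ in $D$, then $f\sim Y$ in $D$.
\end{Pro}

\section{The main continuation principles}\label{s:main}
\noindent In Theorems~\ref{th:stokes} and~\ref{th:line}, $f$ is taken to be defined in the part of the neighborhood under discussion that lies in the smallest horizontal strip containing the set where its behavior is prescribed; compare \eqref{diff}.

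\subsection{The Stokes Lemma at an arbitrary turning point}
Let $z$ be a turning point and $S$ one of its sectors. Let $T$ be the angle formed by $S$, the two Stokes lines bounding $S$, and the two neighboring sectors. Put $T_r=T\cap\{|\zeta-z|<r\}$. We prove
\begin{Th}[The Stokes Lemma]\label{th:stokes}
Let $Y$ be a wave on $T$ which is recessive in $S$, and let $A\subset T$ be an angle meeting $S$. There are $r,C>0$ for which the following holds.
\begin{enumerate}
\item If $A$ is two-sided and $f\sim Y$ in $A$, then $f\sim Y$ in $T_r$.
\item If the rays of $A$ rise and $f\sim Y$ in $A$, then $f\sim Y$ in the part of $T_r$ where $\im(\zeta-z)>C|\zeta-z|^{N/2}$. The symmetric statement holds if they fall.
\item There is a solution such that $f\sim Y$ in $T_r$.
\end{enumerate}
Moreover,
\begin{enumerate}\setcounter{enumi}{3}
\item if $z$ is a branch point, of any order, then no solution has standard behavior in an angle meeting two sectors where its wave is recessive.
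\end{enumerate}
\end{Th}
\noindent By (4), at a branch point the angle $T$ cannot be enlarged for any solution at all. This statement relies on the uniformity in $E$ which is part of standard behavior.

Both conditions on $A$ in (1) are needed. If $A$ lies above the line $y=\im z$, multiplication of $f$ by $1+e^{2\pi i(\zeta-z)/\eps}$ preserves the asymptotics in $A$ and destroys it on this line and below it. If $A$ lies in a sector $S'$ where $Y$ is dominant, let $g$ be the solution given by (3) for $S'$, with action $\tilde\phi$ such that $\tilde\phi_m+\phi_m=2\phi_m(z)$. Near $z$, it is negligible in $S'$ and exponentially larger than the continuation of $Y$ in both neighbors of $S'$. So $f$ and $f+g$ cannot both keep their behavior beyond $S'$.

\subsection{Stokes lines that are not vertical}
Let $z$ be a simple branch point with Stokes lines $\sigma_1,\sigma_2,\sigma_3$, prolonged as level curves of $\im\int_z^\zeta(\kappa-\kappa(z))\,d\zeta$. Let $\sigma\subset\sigma_1$ be a compact arc which begins at $z$ and contains no other turning point. Let $\mathcal V$ be a thin neighborhood of $\sigma$, divided by the three lines into the sectors $S_1$ (between $\sigma_1$ and $\sigma_2$), $S_2$ (between $\sigma_2$ and $\sigma_3$) and $S_3$. Denote by $X$ the set of points of $\sigma\setminus\{z\}$ where $y|_{\sigma_1}$ has a strict local extremum. By analyticity, $X$ is finite.
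\begin{Th}\label{th:line}
Let $Y$ be a wave on $\mathcal V\setminus\sigma_1$ which is recessive in $S_2$. There is a neighborhood $\mathcal V'$ of $\sigma\setminus X$ such that $f\sim Y$ in $S_1\cup\sigma_2\cup S_2$ implies $f\sim Y$ in $\mathcal V'\setminus\sigma_1$. Moreover, near each point of $\sigma\setminus(X\cup\{z\})$,
\begin{equation}\label{two}
\|f-Y_+-Y_-\|=o(\|Y_+\|+\|Y_-\|),
\end{equation}
where $Y_+$ and $Y_-$ are the continuations of $Y$ across $\sigma_1$ from $S_1$ and from $S_3$.
\end{Th}
\noindent If $\sigma$ is vertical, then $X$ is empty, and by \eqref{grad} the assumption on $Y$ is the sign condition of \cite[Lemma~5.6]{FK04}. So we recover that lemma. The set $X$ is also empty if $\sigma$ is horizontal.

The reason for excluding $X$ is the following. Suppose that $q\in X$ is the highest point of $\overline{S_1\cup S_2}$. Then the factor $1+e^{-2\pi i(\zeta-q)/\eps}$ preserves the hypothesis and destroys the conclusion just above $q$.

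\subsection{The Maximum Principle}
Let $D$ be a bounded regular domain, and let $Y$ be a wave on $D$ whose action $\phi$ extends continuously to $\overline D$.
\begin{Def}\label{def:ord}
A point $q\in\partial D$ is {\it ordinary} in each of the following two cases.
\begin{itemize}
\item[(a)] The point $q$ is regular, and on $\overline D$ near $q$ the function $\phi$ is the maximum of finitely many actions essential at $q$. If two of them coincide on the horizontal line through $q$, no third action lies between these two.
\item[(b)] The point $q$ is a turning point, and $|\phi_m-\phi_m(q)|=s$ on $\overline D$ near $q$ for some $m$. For some $c>0$, each of the two cones $\pm\im(\zeta-q)>c|\zeta-q|$ contains points of $D$ arbitrarily close to $q$.
\end{itemize}
\end{Def}
\noindent Case (a) covers the boundary points across which $\phi$ is harmonic, the cuts along which it is a maximum of two actions, and the junctions of such cuts. Its last clause concerns horizontal cuts only. It says that the jump of $\kappa$ has modulus $2\pi$ if $\kappa$ is not real along the cut, and less than $2\pi$ if it is. By Theorem~\ref{th:ind}, the continuity of $\phi$ and its representation as a maximum are necessary for a solution tempered near $\overline D$ to satisfy $f\sim Y$ in $D$.
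\begin{Th}[The Maximum Principle]\label{th:max}
Let $L\subset\overline D$ be a closed set containing all the boundary points which are not ordinary. Assume that, for all $n\in\Z$ and $c\in\R$,
\begin{equation}\label{cond}
L\ \text{ meets every connected component of }\ \{\zeta\in\overline D:\ \phi_n(\zeta)\le c\}.
\end{equation}
Let $f$ be a solution tempered in a neighborhood of $D\cup(\overline D\setminus L)$ and such that
\begin{equation}\label{onL}
\limsup_{D\ni\zeta\to p}\,(u[f]-\phi)(\zeta)\le0,\qquad p\in L .
\end{equation}
Then $u[f]\le\phi$ in $D$. If, in addition, $f\sim Y$ near one point of $D$, then $f\sim Y$ in $D$.
\end{Th}
\noindent Conversely, $f\sim Y$ in $D$ implies \eqref{onL}. So the theorem is a criterion for a tempered solution to have standard behavior in $D$. If $f$ is tempered near $\overline D$ and $f\sim Y$ in an open set $U\subset D$, then \eqref{onL} holds on $\overline U$ by continuity.

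\subsection{Examples and comments}
In the Rectangle Lemma of \cite{FK04}, $\phi$ increases along the horizontal segments issuing from one side of a curvilinear rectangle. So \eqref{cond} holds with $L$ equal to this side. The next statement shows that cuts along vertical Stokes lines add no condition, however many there are.
\begin{Cor}\label{cor}
Let $\Omega$ be a Jordan domain with piecewise analytic boundary. Assume that the only turning points in $\overline\Omega$ are simple branch points $z_j\in\Omega$. Let $D$ be $\Omega$ cut along disjoint vertical Stokes lines $\gamma_j$, where $\gamma_j$ goes from $z_j$ to a smooth point of $\partial\Omega$ and meets $\partial\Omega$ transversally. Let $Y$ be a wave on $D$ which, at each $z_j$, is recessive in the sector opposite to $\gamma_j$, and let $\kappa(z_j)=\pi m_j$.

Then Theorem~\ref{th:max} applies to any closed set $L\subset\overline D$ containing the local minimum points of the functions $\phi_n|_{\partial\Omega}$. The minimum of $\phi_{m_j}$ at the end of $\gamma_j$ may be disregarded.
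\end{Cor}
\begin{proof}
On both banks of $\gamma_j$ the function $\phi_{m_j}$ equals $\phi_{m_j}(z_j)$, and it increases away from the cut. So $\phi$ is continuous, and all boundary points are ordinary.

Let $p$ minimize $\phi_n$ on a component of a sublevel set. Then $\phi_n$ cannot strictly decrease along an arc issuing from $p$. Hence $p\notin D$. Also $p\ne z_j$, since one can descend from $z_j$ vertically if $n\ne m_j$, and into the recessive sector if $n=m_j$. For $n\ne m_j$, the function $\phi_n$ is strictly monotone on $\gamma_j$, so $p\notin\gamma_j\cap\Omega$. For $n=m_j$ it is constant on $\gamma_j$, and $p\in\gamma_j$ would make $z_j$ a minimizer. Thus $p$ is one of the listed points of $\partial\Omega$.
\end{proof}
\noindent For example, if there are no cuts and $\Omega$ lies between two canonical curves with common ends, one can take for $L$ these two ends. This is the situation of the Adjacent Canonical Domain Principle.

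When the sublevel sets are connected, \eqref{cond} says that $\min_L\phi_n=\min_{\overline D}\phi_n$ for all $n$. This cannot be dispensed with, for any $V$ and $W$:
\begin{Pro}\label{pro:nec}
Let $L\subset\overline D$ be a non-empty compact subset of a bounded canonical domain $K$, and let $Y$ extend to $D\cup K$. If $\min_L\phi_n>\min_{\overline D}\phi_n$ for some $n$, then some solution satisfies $f\sim Y$ near $L$ but not in $D$.
\end{Pro}
\begin{proof}
Take $c$ strictly between the two minima. Let $h\sim Y$ in $K$, and let $\tilde h$ have standard behavior in $K$ with the action $\phi-2(\phi_n-c)$, whose momentum is $2\pi n-\kappa$. Then $\tilde h$ is negligible near $L$. Suppose that both $h$ and $h+\tilde h$ satisfy $f\sim Y$ in $D$. The mean of $e^{-2\pi in\zeta/\eps}w(h,h+\tilde h)$ over a period does not depend on $\zeta\in D\cup K$. Computed in $K$, it has indicator $2c$. Computed at $\zeta\in D$, it has indicator at most $2\phi_n(\zeta)$. This contradicts the choice of $c$.
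\end{proof}

\section{Properties of the indicator}\label{s:ind}
\subsection{The local expansion}
\begin{Le}\label{le:exp}
Let $Y_\pm$ be waves with opposite actions $\phi^\pm$ near a regular point $q$. For every small rectangle $R\ni q$ there are solutions $h_\pm\sim Y_\pm$ near $\overline R$ with the following property. Let $I$ be an open interval, and let $f$ be tempered in $R'=R\cap\{y\in I\}$. Then, in $R'$,
\begin{equation}\label{exp}
f=\sum_\pm\sum_{j\in\Z}a_j^\pm(E,\eps)\,e^{-2\pi ij\zeta/\eps}\,h_\pm .
\end{equation}
The indicators of the terms are
\begin{equation}\label{terms}
\phi^\pm+2\pi jy+\lambda_j^\pm,\qquad \lambda_j^\pm=u[a_j^\pm]\in[-\infty,\infty),
\end{equation}
and they tend to $-\infty$ locally uniformly in $R'$ as $|j|\to\infty$. The indicator of the sum of any family of these terms is the maximum of their indicators.
\end{Le}
\begin{proof}
As $\kappa(q)\notin\pi\Z$, there is $\nu\in\C$ with $\im\nu=1$ and $\im(\kappa(q)\nu)\notin\pi\Z$. For a suitable branch this number lies in $(0,\pi)$. Then a small thin lens centered at $q$, with axis parallel to $\nu$, is canonical. Theorem~\ref{th:can} gives $h_\pm$, and $|w(h_+,h_-)|\asymp\|h_+\|\,\|h_-\|$. Therefore
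\begin{equation}\label{ab}
f=a^+h_++a^-h_-,\qquad a^+=\frac{w(f,h_-)}{w(h_+,h_-)},\quad a^-=\frac{w(h_+,f)}{w(h_+,h_-)},
\end{equation}
and $\|f\|\asymp|a^+|\,\|h_+\|+|a^-|\,\|h_-\|$. The functions $a^\pm$ are analytic and $\eps$-periodic. Their Fourier series give \eqref{exp}, with
\begin{equation}\label{cauchy}
|a_j^\pm|\,e^{2\pi jy/\eps}\le\max_{[\zeta,\zeta+\eps]}|a^\pm| .
\end{equation}
So the indicator of each term is at most $u[f]$.

Now apply \eqref{cauchy} on a line above and on a line below a given compact subset of $R'$. On this subset the terms with index $j$ are then bounded by $e^{(C-c|j|)/\eps}$, with $c>0$. Hence the tail of the series has an arbitrarily negative indicator, and $u[f]$ is the maximum of the functions \eqref{terms}. The sum of a family of terms is again a tempered solution, so the same applies to it.
\end{proof}

\subsection{The proofs of Theorem~\ref{th:ind} and Proposition~\ref{pro:rig}}
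Iterating \eqref{diff} about $|t|/\eps$ times, we get
\begin{equation}\label{lip}
u(\zeta+t)\le u(\zeta)+C|t|,\qquad t\in\R,\quad[\zeta,\zeta+t]\subset G,
\end{equation}
with $C$ locally uniform. This proves the first assertion of Theorem~\ref{th:ind}.

Let $f$ be tempered in $G$. By Lemma~\ref{le:exp}, near a regular point $u$ is either identically $-\infty$ or a maximum of finitely many actions. The regular points form a connected set, so the same alternative holds at all of them. In the first case \eqref{lip} gives $u\equiv-\infty$. In the second case, let $z$ be a turning point. Near $z$, the function $u$ differs by at most $Ct$ from the continuous function $u(\cdot+t)$, and $t>0$ is arbitrarily small. So $u$ is continuous at $z$. Statement (3) now follows from (2) and \eqref{grad}. This proves Theorem~\ref{th:ind}.

For Proposition~\ref{pro:rig}, apply Lemma~\ref{le:exp} in a rectangle $R\subset D$, with $Y_+=Y$. All the functions \eqref{terms} are at most $\phi$ in $R$. Apart from that of $a_0^+h_+$, each finite one differs from $\phi$ by a non-constant harmonic function, and so is strictly smaller than $\phi$. Hence $f-a_0^+h_+$ is negligible in $R$. If $f\sim Y$ near one point of $R$, then $a_0^+=1+o(1)$ uniformly in $E$ near $E_0$, and so $f\sim Y$ in $R$. It remains to use the connectedness of $D$.\qed

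\subsection{The indicator near a turning point}
\begin{Le}\label{le:nat}
Let $u$ be a finite indicator near a turning point $z$, and let $\pi m$ be a value of $\kappa(z)$.
\begin{enumerate}
\item Let $R$ be a rectangle in which $|Q|<1$. If an action which is not natural is essential for $u$ at $q\in R$, then, for one choice of the sign,
\[
u_m(q\pm it)\ge u_m(q)+5t\qquad\text{whenever }t>0\text{ and }q\pm it\in R .
\]
\item Assume that only natural actions are essential in a disc centered at $z$. Then, in each sector of the disc, $u_m-u_m(z)=\chi(s)$, where $\chi$ is convex and piecewise linear with slopes $\pm1$, and $\chi(0)=0$. In particular, $|u_m-u_m(z)|\le s$. The slope $\chi'(+0)$ cannot equal $-1$ in two neighboring sectors.
\end{enumerate}
Statement (1) also holds for indicators taken at energies close to $E_0$.
\end{Le}
\begin{proof}
(1) By continuity, we may assume that $u$ coincides with this action near $q$, and that the vertical line through $q$ contains no turning point in $R$. On this line $u_m$ is piecewise analytic, and its derivative can only jump upwards. By \eqref{grad}, the derivative stays within distance $1$ of $2\pi\Z$. So the multiple of $2\pi$ nearest to it is a non-decreasing function of $y$. This multiple is non-zero at $q$, and $2\pi-1>5$.

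(2) In a sector, $u_m$ is locally a maximum of functions $\pm s+{\rm const}$, and the level curves of $s$ are connected. This gives $\chi$, and $\chi(0)=0$ by continuity. If both slopes were $-1$, then $u_m$ would equal $u_m(z)-s$ near a point of the common Stokes line. This function is not subharmonic, contrary to Theorem~\ref{th:ind}(2).
\end{proof}

\section{The proof of the Stokes Lemma}\label{s:stokes}
\noindent We place the origin at $z$. Let $\pi m$ be the value at $z$ of the momentum of $Y$, and normalize $Y$ by $\phi_m(z)=0$. Then $\phi_m=\pm s$. Below, $\rho>0$ is small and independent of $\eps$, and
\[
\delta=\rho^{N/2}=o(\rho).
\]
The constants $c,C,\dots$ and those in $O(\delta)$ depend neither on $\rho$ nor on $f$.

The plan is to expand $f$ in a basis whose indicators are $-\pi my+O(\delta)$ in a rectangle of size $\rho$. The non-zero Fourier modes of the coefficients are then negligible, and what remains involves natural actions only.

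\subsection{A basis near the turning point}\label{ss:basis}
Near any $t_0\ne0$ one has
\[
\sqrt{Q(\rho t)}=\rho^{N/2-1}\bigl(b\,t^{N/2-1}+o(1)\bigr),\qquad b\ne0 .
\]
Choose $\nu$ with $\im\nu=1$, and the sign of the root, so that $\im(b\,t_0^{N/2-1}\nu)>0$. Let $\Lambda$ be a small thin lens centered at $t_0$ with axis parallel to $\nu$. For all small $\rho$, the lens $\rho\Lambda$ is canonical, for the branch $\sqrt Q$ if $m$ is even and for $\pi-\sqrt Q$ if $m$ is odd. Every dilation of $\Lambda$ has the same property.

Take $t_0=1$, and dilate $\Lambda$ until its axis crosses the strip $|\im t|\le5$. Let
\[
\Pi=\{|\re\zeta|<C_0\rho,\ |y|<4\rho\},
\]
where $C_0>3$ is so large that the axis of $\rho\Lambda$ crosses both horizontal sides of $\Pi$. Theorem~\ref{th:can} gives solutions $h_\pm$ with standard behavior in $\rho\Lambda$, with momenta $\pi m\pm\sqrt Q$ and actions $-\pi my+O(\delta)$. They extend to $\Pi$ by \eqref{diff}. In $\Pi$ one has $\im\kappa=O(\delta/\rho)$. By Theorem~\ref{th:ind}(3) and the periodicity of the Wronskian,
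\begin{equation}\label{basis}
u[h_\pm]=-\pi my+O(\delta),\qquad u\bigl[1/w(h_+,h_-)\bigr]=2\pi my+O(\delta)\qquad\text{in }\Pi .
\end{equation}

\subsection{Removing the non-zero Fourier modes}\label{ss:proj}
In case (1) of Theorem~\ref{th:stokes}, fix a rising and a falling ray of $A$, and put $J=(-4\rho,4\rho)$. In case (2), fix one ray of $A$, and put $J=(0,4\rho)$. We take $C_0$ so large that these rays leave $\Pi$ through its horizontal sides.

Write $f$ in the form \eqref{ab}. On the chosen rays, $u[f]=\phi=-\pi my+O(\delta)$ inside $\Pi$. By \eqref{basis} and periodicity, $u[a^\pm]\le C\delta$ for $y\in J\setminus\{0\}$. Using \eqref{cauchy} near the two ends of $J$, we obtain
\[
u[a_0^\pm]\le C\delta,\qquad u[a^\pm-a_0^\pm]\le C\delta-2\pi\,\dist(y,\partial J),\quad y\in J .
\]
The solution $g=a_0^+h_++a_0^-h_-$ is defined in all of $\Pi$. Since $\phi=-\pi my+O(\delta)$ in $\Pi$, we conclude that
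\begin{equation}\label{negl}
f-g\ \text{ is negligible at the points of $T\cap\Pi$ where $y\in J$ and }\ \dist(y,\partial J)>C_1\delta .
\end{equation}
Fix a ray in $A\cap S$, and let $p$ be its point with $|p|=\rho$. Then $\im p\in J$ and $\dist(\im p,\partial J)\ge c\rho$. So, for small $\rho$, one has $g\sim Y$ near $p$.

\subsection{The proof of statements (1)--(3)}\label{ss:123}
Put $u=u[g]$ and $\mu=\max_\pm u[a_0^\pm]$. The definition of $g$ bounds $u$ from above in terms of $\mu$, and formulas \eqref{ab}, written for $g$, bound it from below. With \eqref{basis}, this gives
\begin{equation}\label{osc}
u_m=\mu+O(\delta)\qquad\text{in }\Pi .
\end{equation}
The number $\mu$ is finite because $u(p)$ is. By \eqref{osc} and Lemma~\ref{le:nat}(1), for small $\rho$ only natural actions are essential in $\Pi\cap\{|y|<3\rho\}$. This set contains the disc $B=\{|\xi|\le2|\xi(p)|\}$.

Apply Lemma~\ref{le:nat}(2) in $B$. In $S$, the slope of $\chi$ at $s(p)$ is $-1$. By convexity it is $-1$ on all of $(0,s(p))$. As $u_m(p)=-s(p)$, we get $u_m(z)=0$, and $u=\phi$ in $S\cap B\cap\{s<s(p)\}$. In the two neighboring sectors, $u_m\le s=\phi_m$. So $u\le\phi$ in the regular domain
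\[
\{\zeta\in T:\ |\xi|<2|\xi(p)|,\ \phi_m>-s(p)\},
\]
which meets every neighborhood of $p$. By Proposition~\ref{pro:rig}, $g\sim Y$ in this domain. In particular,
\begin{equation}\label{gY}
g\sim Y\quad\text{in }T_{c_1\rho}
\end{equation}
for some $c_1\in(0,1)$ independent of $\rho$.

Statement (1) follows from \eqref{negl} and \eqref{gY} for one small $\rho$. In case (2), they give $f\sim Y$ in $T_{c_1\rho}\cap\{y>C_1\rho^{N/2}\}$ for all small $\rho$. For a given $\zeta$ we take $\rho=2|\zeta|/c_1$, which proves (2).

To prove (3), let $t_0$ be the limit of $p/\rho$ as $\rho\to0$. Section~\ref{ss:basis} gives a small lens $\Lambda'$ centered at $t_0$ such that $\rho\Lambda'$ is canonical and lies in $S\cap\Pi$. By Theorem~\ref{th:can} there is a solution with $f\sim Y$ in $\rho\Lambda'$. Repeat section~\ref{ss:proj} with the axis of $\rho\Lambda'$ in place of the rays, and with $J$ equal to the range of $y$ on this axis. Again $g\sim Y$ near $p$, and \eqref{gY} follows as before.

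\subsection{The proof of statement (4)}
Assume that $f\sim Y$ in an angle $A$ which meets two sectors where $Y$ is recessive. Fix a ray of $A$ in each of them. Take points $p,p'$ on these rays with $|p|=\rho$ and $|\xi(p')|=|\xi(p)|$, and join them in $A$ by an arc $\Gamma$ on which $|\xi|$ is constant. Section~\ref{ss:proj} applies with $A$ in place of $T$. For a small $\rho$, which we now fix, it gives $g\sim Y$ near $\Gamma$. We shall reach a contradiction at a nearby energy.

\subsubsection{Changing the energy}
Let $\tilde E$ be close to $E_0$. At this energy the natural branches are $\pi m\pm\tilde Q^{1/2}$, where $\tilde Q\to Q$ as $\tilde E\to E_0$. Let $\tilde u$ be the indicator of $g$ at $\tilde E$, and put $v=\tilde u+\pi my$.

The asymptotics of $h_\pm$ and of $g$ are uniform in $E$. So \eqref{basis} and \eqref{osc} remain true at $\tilde E$, and only natural actions are essential for $\tilde u$ near $B$. Also, $v\to\phi_m$ on $\Gamma$ as $\tilde E\to E_0$. Along the Stokes lines of the energy $E_0$ one has $|dv|\le|\im(\tilde Q^{1/2}d\zeta)|\to0$. Their union is connected and meets $\Gamma$, so $v\to0$ on it. These lines separate $p$ from $p'$ in $B$. Fix $a$ with $0<a<\min(s(p),s(p'))$. For $\tilde E$ close to $E_0$, we get $v(p),v(p')<-a$, and
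\begin{equation}\label{sep}
p\text{ and }p'\text{ lie in different components of }B\cap\{v\le-a\}.
\end{equation}

\subsubsection{The choice of $\tilde E$}
By a {\it leaf} we mean a curve along which $\tilde Q^{1/2}d\zeta$ is real and non-zero. In the local coordinate $\xi^{N/2}$, the curve $\partial B$ is a circle. For $\tilde E$ close to $E_0$, it is therefore strictly convex in the local coordinate $\int\tilde Q^{1/2}d\zeta$. So a leaf which meets $\partial B$ either crosses it transversally or touches $B$ at an isolated point.

Write $\tilde E=E_0+\tau^l$, with $\tau$ in a small open sector with vertex $0$. As $z$ is a branch point, the zeros of $\tilde Q$ in $B$ are simple. They are the $l$ roots $z_j(\tau)$ of $W(\zeta)-W(z)=\tau^l$, and they are asymptotically equally spaced on a circle around $z$. The integrals $I_j(\tau)=\int_{[z,z_j]}\tilde Q^{1/2}d\zeta$ are analytic in $\tau$ and tend to $0$ with $\tau$. Hence an integer combination of them is either identically zero, or non-constant and thus real only on a set of measure zero.

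An arc in $B$ joining two zeros, distinct or not, can be deformed onto the union of the segments $[z,z_j]$. So the integral of $\tilde Q^{1/2}$ along it is such a combination. Along a leaf, this integral is real and non-zero. There are only countably many combinations. We can therefore choose $\tau$, as small as we wish, so that no leaf in $B$ has both ends at zeros of $\tilde Q$.

\subsubsection{The level sets of $v$}
Near a regular point, $v$ is a convex function of $\im\int\tilde Q^{1/2}d\zeta$ with slopes $\pm1$. So its level set through this point is a leaf. On each side of the leaf, $v$ is either strictly larger or strictly smaller than on it, and it is smaller on at most one side. Near a zero of $\tilde Q$, Lemma~\ref{le:nat}(2) shows that the level set consists of three leaves, and that $v$ is smaller in at most one of the three sectors.

It follows that $B\cap\{v=c\}$ has finitely many components for each $c$. By the choice of $\tilde E$, each of them is a point of $\partial B$, a simple closed curve, an arc with ends on $\partial B$, or a tripod with ends on $\partial B$. In every case, the component has a neighborhood in $B$ in which the set $\{v<c\}$ is connected or empty.

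Let $c$ be the infimum of the numbers $t$ for which $p$ and $p'$ lie in one component of $B\cap\{v\le t\}$. By \eqref{sep}, $c\ge-a>\max(v(p),v(p'))$. The intersection of a decreasing family of continua is connected, so $p$ and $p'$ lie in one component of $B\cap\{v\le c\}$.

On the other hand, let $O$ be the component of $B\cap\{v<c\}$ containing $p$. It is path connected, so $p'\notin O$ by the definition of $c$. Add to $O$ the components of $B\cap\{v=c\}$ which meet $\overline O$. By the description of these components, we obtain a set which is open and closed in $B\cap\{v\le c\}$. It contains $p$ but not $p'$. This contradiction completes the proof of Theorem~\ref{th:stokes}.\qed

\subsection{The proof of Theorem~\ref{th:line}}
Near $z$, the set $S_1\cup\sigma_2\cup S_2$ is an angle of opening $4\pi/3$, so it is two-sided. By Theorem~\ref{th:stokes}(1), $f\sim Y$ off $\sigma_1$ in a fixed neighborhood of $z$.

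Let $q\in\sigma\setminus\{z\}$. Near $q$, the actions of $Y_\pm$ are $\phi^\pm=-\pi my\pm\psi$, where $\psi$ vanishes on $\sigma_1$, is positive in $S_1$ and is negative in $S_3$. Thus $\phi=\max(\phi^+,\phi^-)$. Take a small rectangle $R\ni q$ as in Lemma~\ref{le:exp}. Suppose that $f$ is tempered in $R'=R\cap\{y\in I\}$, and that
\begin{equation}\label{good}
\lambda_0^\pm\le0,\qquad 2\pi jy+\lambda_j^\pm<0\quad\text{for }j\ne0,\ y\in I .
\end{equation}
Then $f-a_0^+h_+-a_0^-h_-$ has indicator less than $\phi$ in $R'$, and $a_0^+h_+$ is negligible in $S_3\cap R'$. So, if $f\sim Y$ near one point of $S_3\cap R'$, then $a_0^-=1+o(1)$, and $f\sim Y$ in all of $S_3\cap R'$. The same holds for $S_1$ and $a_0^+$. When both coefficients are $1+o(1)$, we get \eqref{two} in $R'$. It remains to find a chain of such rectangles.

\subsubsection{The line $\sigma_1$ is not horizontal}
Take an open arc $\sigma_q\subset\sigma_1\cap R$ containing $q$, with $y$ strictly monotone on each side of $q$. Let $I$ be the interior of $y(\sigma_q)$, and write $R'_q$ for $R'$. This rectangle contains all of $\sigma_q$, except the point $q$ when $q\in X$.

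Each horizontal line of $R'_q$ crosses $\sigma_q$ at a point where $y$ is not extremal, and so it meets $S_1$. Thus $f$ is tempered in $R'_q$. By continuity, $u[f]=-\pi my$ on $\sigma_q\cap R'_q$. Hence $2\pi jy+\lambda_j^\pm\le0$ on $I$, and \eqref{good} follows because $I$ is open.

The set of those $q$ for which $f\sim Y$ in $S_3\cap R'_q$ is therefore open and closed in $\sigma\setminus\{z\}$. It contains the points close to $z$, so it is all of $\sigma\setminus\{z\}$.

\subsubsection{The line $\sigma_1$ is horizontal}
The line $y=0$ meets $S_2$, so $f$ is tempered near $\sigma$. On $\sigma\setminus\{z\}$ the function $\kappa-\pi m$ is real and avoids $\pi\Z$, hence $|\kappa-\pi m|<\pi$. Cover $\sigma$, outside a small neighborhood of $z$, by a finite chain of rectangles $R$ in which $|\psi|\le(\pi-\eta)|y|$, with $0<\eta<\pi$.

Assume that $f\sim Y$ off $\sigma_1$ near a vertical segment $\{|y|\le d\}$ in $R$. We already know this for the first rectangle. Comparing \eqref{terms} with $\phi$ at the middle and at the ends of this segment, we get $\lambda_0^\pm\le0$ and
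\[
\lambda_j^\pm\le-2\pi|j|d+2(\pi-\eta)d\le-2\eta|j|d,\qquad j\ne0 .
\]
So \eqref{good} holds for $I=(-\eta d/\pi,\eta d/\pi)$, and $f\sim Y$ in $R'\setminus\sigma_1$. This provides the required segment in the next rectangle.

In both cases the rectangles do not depend on $f$. Theorem~\ref{th:line} is proved.\qed

\section{The proof of the Maximum Principle}\label{s:max}
\noindent By Proposition~\ref{pro:rig}, it suffices to prove that $u=u[f]$ satisfies $u\le\phi$ in $D$. Assume that
\[
M=\sup_D\,(u-\phi)>0 .
\]
We shall show that the points where this value is attained fill a whole component of a sublevel set, of some $\phi_n$ or of $\pm y$, and that this component must meet $L$.

\subsection{Preliminaries}
The function $u-\phi$ is continuous on $\overline D\setminus L$. By \eqref{onL}, $M$ is finite, and
\[
P=\{q\in\overline D\setminus L:\ u(q)-\phi(q)=M\}
\]
is a non-empty compact set. In $D$, the function $u-\phi$ is subharmonic. It is not identically $M$, since $L\ne\emptyset$ by \eqref{cond}. Hence
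\begin{equation}\label{strict}
u-\phi<M\quad\text{in }D,
\end{equation}
and $P$ consists of ordinary boundary points.

Let $q\in P$ be regular. A {\it pair} at $q$ is a couple of actions $(\alpha,\beta)$ essential at $q$ for $u$ and for $\phi$ respectively. Near $q$ one has $u\ge\alpha$ and $\phi\ge\beta$, with equality at $q$. The difference $\alpha-\beta$ is not constant. Indeed, it would otherwise equal $M$, and \eqref{strict} would fail on an open set where $\phi=\beta$. We say that $q$ has {\it type} $n$ if some pair at $q$ is opposite of index $n$.

\subsection{The turning points in $P$}\label{ss:tpP}
Let $q\in P$ be a turning point, and let $m$ be as in Definition~\ref{def:ord}(b). We assign to $q$ the type $m$. On $\overline D$ near $q$,
\[
u_m-u_m(q)\le\phi_m-\phi_m(q)\le s=o(|\zeta-q|).
\]
Take points of $D$ close to $q$ in the two cones, and move them horizontally to the vertical line through $q$. As $\im\kappa\to0$ at $q$, Theorem~\ref{th:ind}(3) gives small numbers $t_\pm>0$ with
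\[
u_m(q\pm it_\pm)<u_m(q)+t_\pm .
\]
If actions which are not natural were essential for $u$ at points tending to $q$, Lemma~\ref{le:nat}(1) and continuity would contradict one of these inequalities.

So, near $q$, only natural actions are essential, both for $u$ and for $\phi$. Two natural actions with non-constant difference are opposite of index $m$. Hence {\it the regular points of $P$ near $q$ have type $m$ and no other type}.

By Lemma~\ref{le:nat}(2), $|u_m-u_m(q)|\le s$ near $q$. With \eqref{strict}, this excludes the equality $\phi_m-\phi_m(q)=-s$ at points of $D$. So $\phi_m-\phi_m(q)=s$ on $\overline D$ near $q$. Consequently, the points near $q$ where $\phi_m\le\phi_m(q)$ satisfy $s=0$. They belong to $P$, have type $m$, and satisfy $\phi_m=\phi_m(q)$.

\subsection{Opposite pairs}
Assume that some point of $P$ has type $n$, and let $c$ be the value of $\phi_n$ there. Put $Z=\overline D\cap\{\phi_n\le c\}$. Let $P'$ be the set of points of $P$ which have type $n$ and satisfy $\phi_n=c$. We prove that $P'$ is closed and open in $Z$.

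Near a regular point of $P$, the only pairs that occur are pairs at this point. Near a turning point of $P$, only its own type occurs. So $P'$ is closed.

Openness at turning points was proved in section~\ref{ss:tpP}. Let $q\in P'$ be regular, with a pair $(\alpha,\beta)$ of index $n$. Then $\alpha_n+\beta_n=M+2c$. On $\overline D$ near $q$ we get
\[
M\ \ge\ u-\phi\ =\ M+(u-\alpha)+(\phi-\beta)+2(c-\phi_n).
\]
On $Z$ the last three terms are non-negative, so they vanish. Thus every $q'\in Z$ near $q$ belongs to $P$, satisfies $u=\alpha$, $\phi=\beta$ and $\phi_n=c$, and lies on the analytic arc $\ell=\{\beta_n=c\}$. We have to check that $(\alpha,\beta)$ is a pair at $q'$.

Suppose first that $\ell$ is not horizontal. The only other action which equals $\alpha$ along $\ell$ is $\beta+M$, and the only other one which equals $\beta$ along $\ell$ is $\alpha-M$. The first is not essential for $u$ at $q$ and the second is not essential for $\phi$, since no pair has a constant difference. By analyticity along $\ell$, at $q'\ne q$ close to $q$ the maxima representing $u$ and $\phi$ are attained only by $\alpha$ and by $\beta$. So both are essential at $q'$.

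Suppose now that $\ell$ is horizontal. Then $\kappa$ is real on $\ell$, and all actions are constant on $\ell$. Those which take a given value there are strictly ordered on each side of $\ell$, according to their derivatives in $y$. So $u=\alpha$ on one whole side of $\ell$ near $q$, and $\alpha$ is essential at $q'$. If $\phi$ had two essential actions at $q$, it would coincide with them on opposite sides of $\ell$. By \eqref{strict}, the action $\alpha-M$ would lie between them, contrary to Definition~\ref{def:ord}(a). Hence $\phi=\beta$ on $\overline D$ near $q$, and $\beta$ is essential at $q'$.

Thus $P'$ contains a component of $Z$. As $P\cap L=\emptyset$, this contradicts \eqref{cond}. We conclude that all the points of $P$ are regular, and that all the pairs are parallel.

\subsection{Parallel pairs}
For every pair at $q\in P$ we now have
\[
\alpha-\beta=M+2\pi j\,(y-\im q),\qquad j\ne0 .
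\]
Assume that $j>0$ for some pair at some point $q_0\in P$; the case $j<0$ is symmetric. Put $c=\im q_0$ and $Z=\overline D\cap\{y\ge c\}$. Let $P'$ be the set of points of $P$ on the line $y=c$ which have a pair with $j>0$. As above, $P'$ is closed.

Let $q\in P'$, and let $\alpha$ be the action which equals $u$ just above the line $y=c$ near $q$. Among the actions essential for $u$ at $q$, it has the largest derivative in $y$. By Definition~\ref{def:ord}(a), $\phi$ has at most two essential actions at $q$, and the integers $j$ of their pairs with $\alpha$ are consecutive. One of them is positive and none is zero, so all are positive. Therefore $u-\phi\ge M+2\pi(y-c)$ on $Z$ near $q$. So the points of $Z$ near $q$ lie on the line $y=c$ and belong to $P'$. Thus $P'$ is open in $Z$, and it contains the component of $q_0$ in $Z$.

It remains to see that this component meets $L$. For $n<0$, the set $\{\phi_n\le\phi_n(q_0)\}$ lies in $\{y\ge c-C/|n|\}$, since $\phi$ is bounded. By \eqref{cond}, the component of $q_0$ in $\overline D\cap\{y\ge c-C/|n|\}$ meets $L$. As $n\to-\infty$, these continua decrease to a continuum in $Z$ which contains $q_0$ and meets the closed set $L$. This contradicts $P\cap L=\emptyset$, and Theorem~\ref{th:max} is proved.\qed

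\end{document}
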